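\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=32mm]{geometry}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sol}{Sol}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\cS}{\mathcal{S}}
\begin{document}

\title{Walk-Nonrepetitive Colouring and Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{walk-nonrepetitive chromatic number} of a graph is the least number of colours in a vertex colouring such that the two halves of a walk receive the same sequence of colours only if they are the same sequence of vertices. We solve a problem of Bar\'at and Wood [\emph{Electron. J. Combin.} 2008] by showing that this parameter is bounded by a function of the maximum degree, and in fact by a polynomial. More strongly, polynomially many colours suffice to ensure that two identically coloured walks that start at distinct vertices travel only a small fraction of the distance between these vertices.
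\end{abstract}

\maketitle

\section{Introduction}

This paper concerns colourings of bounded degree graphs that avoid repetitions along walks. In a vertex-coloured graph, a walk $v_1,\dots,v_{2t}$ is \emph{repetitive} if $v_i$ and $v_{t+i}$ have the same colour for each $i\leq t$. It is \emph{boring} if $v_i=v_{t+i}$ for each $i\leq t$. A colouring is \emph{walk-nonrepetitive} if every repetitive walk is boring, and $\sigma(G)$ denotes the least number of colours in such a colouring of a graph $G$. This notion descends from Thue's work on square-free words \cite{Thue}. It is an ingredient in the nonrepetitive colouring of graphs of bounded treewidth \cite{KP} and of planar graphs \cite{DEJWW}; see \cite{Wood} for a survey.

In a walk-nonrepetitive colouring, distinct vertices at distance at most $2$ have distinct colours. So $\sigma(G)\geq\Delta+1$ if $G$ has maximum degree $\Delta$. Bar\'at and Wood \cite{BW} asked whether, conversely, $\sigma(G)$ is at most some function of $\Delta$. They proved that $\sigma(G)=O(k\Delta^3)$ if $G$ has treewidth $k$. Bounds linear in $\Delta$ are now known for graphs excluding a fixed topological minor, but the general question has remained open; see \cite{Wood}. We answer it.

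\begin{thm}
\label{Main}
There is a constant $C$ such that $\sigma(G)\leq\Delta^{C}$ for every graph $G$ with maximum degree $\Delta\geq2$.
\end{thm}

This is best possible up to the value of $C$. Indeed, Alon, Grytczuk, Ha{\l}uszczak and Riordan \cite{AGHR} showed that $\Omega(\Delta^2/\log\Delta)$ colours can be necessary just to avoid repetitive \emph{paths}. They also showed, using the Lov\'asz Local Lemma, that $O(\Delta^2)$ colours suffice for paths; see \cite{DJKW,Rosenfeld} for refinements. These proofs use the fact that a repetitive path on $2t$ vertices satisfies $t$ independent constraints. A walk can revisit vertices so often that it satisfies only $O(\sqrt t)$ independent constraints.

Theorem~\ref{Main} follows from a stronger result. Say two walks, in the same coloured graph or in different ones, \emph{match} if they have the same sequence of colours.

\begin{thm}
\label{Local}
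For all integers $\Delta,\lambda\geq2$, every graph with maximum degree at most $\Delta$ has a colouring with at most $\Delta^{10^5\lambda}$ colours with the following property. If two matching walks start at distinct vertices $u$ and $v$, then each walk stays at distance less than $\frac1\lambda\dist(u,v)-1$ from its first vertex.
\end{thm}

To deduce Theorem~\ref{Main}, take $\lambda=2$. Suppose that $v_1,\dots,v_{2t}$ is repetitive and $\ell:=\dist(v_i,v_{t+i})>0$. Follow the two halves forwards and backwards from $v_i$ and $v_{t+i}$. Theorem~\ref{Local} shows that $\dist(v_i,v_t)$ and $\dist(v_{t+i},v_{t+1})$ are less than $\frac\ell2-1$. This is impossible since $v_tv_{t+1}$ is an edge. Theorem~\ref{Local} is similar in spirit to Osajda's small cancellation labellings \cite{Osajda}, which concern paths in graphs of large girth. We have not tried to optimise the exponent.

The plan of the proof comes from the linear bound on separation dimension due to Scott and Wood \cite{SW}. They removed a factor of $2^{O(\log^*\Delta)}$ from an earlier bound by a recursion that loses almost nothing at each level. They strengthen the desired property so that solutions for the parts can be combined with little overhead, they split almost without loss, and they absorb the errors in a lower-order term of the induction hypothesis. We apply this plan to a walk. Lemma~\ref{Split} splits the walk into disjoint parts, with a lower-order term in the hypothesis. Lemma~\ref{Glue} combines descriptions of the colours on the parts, at an additive logarithmic cost. The recursion has unbounded depth, so losing a constant factor at each level would give no bound in terms of $\Delta$.

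Sections~\ref{CountingLemma} and~\ref{Templates} develop the tools, and Section~\ref{ProofLocal} proves Theorem~\ref{Local}.

Graphs are finite and simple. From now on, every graph has maximum degree at most $\Delta$, where $\Delta\geq2$. Let $[n]:=\{1,\dots,n\}$. A walk may consist of one vertex, a \emph{subwalk} consists of consecutive terms, and $V(W)$ is the vertex set of a walk $W$. Distances are always measured in the graph $G$ to be coloured. Let $N^h[X]$ be the set of vertices of $G$ within distance $h$ of a vertex or non-empty set $X$. Thus $|N^h[X]|<|X|\Delta^{h+1}$.

\section{A Counting Lemma}
\label{CountingLemma}

The following lemma produces a colouring in which no large set of colours can be guessed from the colours around it. The proof uses the counting method of Rosenfeld \cite{Rosenfeld}; see also Wanless and Wood \cite{WW}. It is important that a guess may depend on many more vertices than it predicts.

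\begin{lem}
\label{Counting}
Let $V$ be a finite set and let $q\geq2$ be an integer. For each $i$ in a countable index set, let $\emptyset\neq T_i\subseteq U_i\subseteq V$, and let $E_i$ be a set of $q$-colourings of $U_i$, such that each colouring of $U_i\setminus T_i$ has at most $q^{|T_i|/2}$ extensions in $E_i$. Suppose that for each $x\in V$,
\begin{equation}
\label{Condition}
\sum_{i\,:\,x\in U_i}(2/\sqrt q)^{|T_i|}\leq\tfrac12 .
\end{equation}
Then there is a $q$-colouring $c$ of $V$ such that $c|_{U_i}\notin E_i$ for all $i$.
\end{lem}

\begin{proof}
Call a colouring $c$ of $X\subseteq V$ \emph{valid} if $c|_{U_i}\notin E_i$ whenever $U_i\subseteq X$. Let $g(X)$ be the number of valid colourings of $X$. Since $g(\emptyset)=1$, it suffices to show that $g(X)\geq\frac q2\,g(X')$ whenever $x\in X$ and $X'=X\setminus\{x\}$. We use induction on $|X|$.

There are $q\,g(X')$ colourings of $X$ that are valid on $X'$. If such a colouring $c$ is not valid, then $c|_{U_i}\in E_i$ for some $i$ with $x\in U_i\subseteq X$. Fix $i$ and let $t:=|T_i|$. If $x\notin T_i$, then by induction the number of such $c$ is at most
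\[
q\cdot q^{t/2}g(X'\setminus T_i)\leq q\cdot q^{t/2}(2/q)^{t}g(X').
\]
If $x\in T_i$, then it is at most $q^{t/2}g(X'\setminus T_i)\leq q^{t/2}(2/q)^{t-1}g(X')$. Both bounds are at most $q\,(2/\sqrt q)^{t}g(X')$. By \eqref{Condition}, at least $\frac q2\,g(X')$ colourings of $X$ are valid.
\end{proof}

\section{Templates}
\label{Templates}

This section selects a set of vertices from each walk, whose colours we will later try to guess. No colours are involved yet. Let $G$ be a connected graph.

A \emph{decomposition} of a walk $W$ in $G$ has a set $T\subseteq V(W)$ of \emph{holes}, a \emph{radius} and a \emph{cost}, and is defined recursively. A one-vertex walk has a decomposition in which that vertex is the only hole, with radius and cost $0$. Every other decomposition of $W$ consists of an integer radius $h\geq1$ and decompositions of two, three or four pairwise vertex-disjoint subwalks of $W$. Its set $T$ of holes is the union of their sets of holes, and we require that
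\[
V(W)\subseteq N^h[T]\qquad\text{and}\qquad|T|\leq\Delta^h .
\]
Its cost is $h$ plus the sum of their costs.

A function $f:V(G)\to\mathbb Z$ is \emph{Lipschitz} if $|f(x)-f(y)|\leq1$ for each edge $xy$. Then the set $f(W)$ of values of $f$ on a walk $W$ is an interval of integers, and every non-empty subinterval equals $f(P)$ for some subwalk $P$. The \emph{width} of $(W,f)$ is the largest integer $\delta\geq0$ for which there are $x,y\in V(W)$ with $|f(x)-f(y)|\leq\delta$ and $\dist(x,y)\geq7\delta$. Passing to a subwalk does not increase the width.

In the next lemma, the term $\sqrt D$ pays for splitting a narrow walk. A wide walk pays for itself, since it contains an extra subwalk.

\begin{lem}
\label{Split}
Let $W$ be a walk in $G$, let $f$ be Lipschitz, let $D:=|f(W)|$, and let $\delta$ be the width of $(W,f)$. Then some subwalk of $W$ has a decomposition, with set of holes $T$, such that:
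\begin{enumerate}[(1)]
\item the cost is at most $168|T|-84(D+\sqrt D)$, and
\item every element of $f(W)$ is within $3\delta$ of an element of $f(T)$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $|V(W)|$. If $D=1$, take any one-vertex subwalk. Now assume that $D\geq2$, and let $s:=\max\{\delta,\sqrt D\}$. We first find pairwise vertex-disjoint subwalks $W_1,\dots,W_k$ of $W$, where $2\leq k\leq4$, and Lipschitz functions $f_1,\dots,f_k$, such that the numbers $D_i:=|f_i(W_i)|$ satisfy
\begin{equation}
\label{Surplus}
\sum_{i=1}^k\big(D_i+\sqrt{D_i}\big)\geq D+\sqrt D+\frac s3 .
\end{equation}

Case 1. $\delta\leq\sqrt D$: Split $f(W)$ into intervals of sizes $\lfloor D/2\rfloor$ and $\lceil D/2\rceil$. Let $W_1$ and $W_2$ be subwalks with these images under $f$, and let $f_1=f_2=f$. Then $D_1+D_2=D$ and $D_1,D_2\geq D/3$. So $\sqrt{D_1}+\sqrt{D_2}\geq\frac43\sqrt D$, which gives \eqref{Surplus}.

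Case 2. $\delta>\sqrt D$: Let $x,y$ be as in the definition of width. Let $I$ be the set of elements of $f(W)$ within $\delta$ of $f(x)$ or $f(y)$. This is an interval with $|I|\leq3\delta+1$. Let $P$ be a subwalk with $f(P)=I$.

Suppose that one of $x$ and $y$, say $x$, is at distance greater than $\delta$ from $V(P)$. Let $W_1:=P$ and $f_1:=f$. Let $f_2:=\dist(x,\cdot)$, and let $W_2$ be a subwalk of $W$ with $f_2(W_2)=\{0,\dots,\delta\}$. Otherwise, $P$ has vertices $x',y'$ with $\dist(x',y')\geq5\delta$. In that case let $f_1:=\dist(x',\cdot)$ and $f_2:=\dist(y',\cdot)$, and for $i\in[2]$ let $W_i$ be a subwalk of $P$ with $f_i(W_i)=\{0,\dots,2\delta\}$. Either way, $W_1$ and $W_2$ are vertex-disjoint, $f(W_1)\cup f(W_2)\subseteq I$, and $D_1+D_2\geq|I|+\delta$.

The set $f(W)\setminus I$ consists of at most two intervals. For each one, add a subwalk $W_i$ with that image under $f$, and let $f_i:=f$. Now $\sum_iD_i\geq D+\delta$, and hence $\sum_i\sqrt{D_i}\geq\sqrt D$. This gives \eqref{Surplus}.

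In both cases, apply induction to each $(W_i,f_i)$, and let $T$ be the union of the resulting sets of holes. For elements of $I$ in Case 2, property (2) holds because $f(T)$ meets $I$. For all other elements of $f(W)$ it holds by induction.

Let $h:=\lfloor28s\rfloor$. By (2) and the maximality of $\delta$, every vertex of $W$ is at distance less than $7(3\delta+1)\leq28s$ from $T$. Similarly, two vertices of $W$ with the same value of $f$ are at distance less than $7(\delta+1)$. Thus
\[
|T|\leq|V(W)|\leq D\Delta^{7(\delta+1)}\leq s^2\Delta^{14s}\leq\Delta^{16s}\leq\Delta^h .
\]
So we have a decomposition of $W$ with radius $h$. By \eqref{Surplus}, its cost is at most
\[
28s+168|T|-84\sum_{i=1}^k\big(D_i+\sqrt{D_i}\big)\leq168|T|-84(D+\sqrt D).\qedhere
\]
\end{proof}

There are too many walks to consider one at a time, so we record only an outline of each decomposition. A \emph{template} $\tau$ in a graph $A$ has a \emph{region} $R(\tau)\subseteq V(A)$, a non-empty set of \emph{holes} $T(\tau)\subseteq R(\tau)$, and a \emph{weight} $w(\tau)$. Templates $\tau_1,\dots,\tau_k$ are \emph{compatible} if $R(\tau_i)\cap T(\tau_j)=\emptyset$ for all distinct $i,j$. Templates are built by two rules.
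\begin{itemize}
\item For each vertex $x$ there is a \emph{trivial} template $\tau$, with $R(\tau)=T(\tau)=\{x\}$ and $w(\tau)=1$.
\item If $\tau_1,\dots,\tau_k$ are compatible, $2\leq k\leq4$, and $R\subseteq V(A)$ contains their regions, then there is a template $\tau$ with \emph{children} $\tau_1,\dots,\tau_k$, where
\[
R(\tau)=R,\qquad T(\tau)=\bigcup_{i=1}^kT(\tau_i),\qquad w(\tau)=(\Delta|R|)^{36}\prod_{i=1}^kw(\tau_i).
\]
\end{itemize}
By compatibility, each child has a strictly smaller region than its parent. A walk \emph{follows} $\tau$ if it lies in $R(\tau)$ and, for each child of $\tau$, it has a subwalk that follows that child.

\begin{lem}
\label{Standard}
Let $a:=25000$. For each vertex $y$ of $G$ and integer $p\geq1$, there is a set $\cS(y,p)$ of templates in $G$ such that:
\begin{enumerate}[(1)]
\item every walk that starts at $y$ and reaches distance $p-1$ from $y$ has a subwalk that follows a template in $\cS(y,p)$,
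\item if $\theta\in\cS(y,p)$ has $t$ holes, then $R(\theta)\subseteq N^{p-1}[y]$ and $t\geq p/2$ and $w(\theta)\leq\Delta^{at}$,
\item for each $t$, at most $\Delta^{at}$ templates in $\cS(y,p)$ have $t$ holes.
\end{enumerate}
\end{lem}

\begin{proof}
Consider a decomposition of a walk in $N^{p-1}[y]$, with $t\geq p/2$ holes and cost at most $168t$. View it as an ordered rooted tree whose leaves are labelled by the holes. Each node $\nu$ has a walk $W_\nu$, a set of holes $T_\nu$ and a radius $h_\nu$. If $\nu$ is the root, let $R_\nu:=N^{h_\nu}[T_\nu]\cap N^{p-1}[y]$. If $\nu$ has parent $\mu$, let
\[
R_\nu:=\big(N^{h_\nu}[T_\nu]\cap R_\mu\big)\setminus(T_\mu\setminus T_\nu).
\]
The walks of siblings are vertex-disjoint, so $V(W_\nu)\subseteq R_\nu$ for every $\nu$. Thus these regions define a template, which the decomposed walk follows. Let $\cS(y,p)$ be the set of all templates obtained in this way.

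For (1), stop the walk when it first reaches distance $p-1$ from $y$, and apply Lemma~\ref{Split} with $f=\dist(y,\cdot)$. Here $D=p$, and $|T|\geq p/2$ since the cost is non-negative.

For (2), each non-leaf node $\nu$ has $\Delta|R_\nu|\leq\Delta^{2h_\nu+2}\leq\Delta^{4h_\nu}$. So the weight is at most $\Delta^{144\cdot168t}\leq\Delta^{at}$.

For (3), note that the template is determined by the tree, the radii and the labels. The tree has fewer than $2t$ nodes, so there are at most $4^{2t}$ choices for it. There are at most $2^{168t}$ choices for the radii. Consider a non-leaf node $\nu$ with radius $h$. The walk $W_\nu$ contains $T_\nu$ and lies in $N^h[T_\nu]$. So the children of $\nu$ can be connected in a tree by at most three \emph{links}, where a link is a pair of leaves, below different children, whose labels are at distance at most $2h+1$. There are at most $|T_\nu|^6\leq\Delta^{6h}$ choices for these pairs of leaves. The links of all nodes together form a spanning tree on the leaves. There are at most $\Delta^p\leq\Delta^{2t}$ choices for the label of the first leaf. Given the label of one end of a link of $\nu$, there are at most $\Delta^{2h+2}\leq\Delta^{4h}$ choices for the other. Hence the number of templates is at most
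$4^{2t}\,2^{168t}\,\Delta^{2t}\,\Delta^{18\cdot168t}\leq\Delta^{at}$.
\end{proof}

\section{Proof of Theorem~\ref{Local}}
\label{ProofLocal}

We may assume that $G$ is connected. Let $q:=\Delta^{10^5\lambda}$ and $\varepsilon:=2/\sqrt q$. All colourings in this section take values in $[q]$, and need not be proper. We use two numerical estimates. If $\theta\in\cS(y,p)$ has $t$ holes, then $p\leq2t$, so
\begin{equation}
\label{Small}
\Delta^{162p}\,\Delta^{(2a+1)t}\leq q^{t/2}.
\end{equation}
Also $\Delta^{82\lambda+a}\varepsilon\leq\frac12q^{-1/4}$, so Lemma~\ref{Standard} gives
\begin{equation}
\label{Sum}
\Delta^{41\lambda p}\sum_{\theta\in\cS(y,p)}\varepsilon^{|T(\theta)|}\leq\sum_{t\geq1}\big(\Delta^{82\lambda+a}\varepsilon\big)^t\leq q^{-1/4}.
\end{equation}

We now define the strengthened property that is carried through the induction. Informally, a coloured graph is tame if the walks through any one vertex can match only a few colourings of the holes of a template.

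The definition is recursive, and every coloured graph is $0$-tame. Let $\tau$ be a template in a graph $A$, let $\phi$ be a colouring of $R(\tau)\setminus T(\tau)$, and let $v$ be a vertex of a coloured graph $B$. Let $L(\tau,\phi,B,v)$ be the set of colourings $\psi$ of $T(\tau)$ such that, when $A[R(\tau)]$ is coloured by $\phi\cup\psi$:
\begin{enumerate}[(a)]
\item $A[R(\tau)]$ is $(|R(\tau)|-1)$-tame, and
\item some walk that follows $\tau$ matches a walk in $B$ that contains $v$.
\end{enumerate}
For $r\geq1$, say $B$ is \emph{$r$-tame} if $|L(\tau,\phi,B,v)|\leq w(\tau)$ for all $A,\tau,\phi,v$ with $|R(\tau)|\leq r$.

Every coloured graph is $1$-tame. If $B$ is $r$-tame, then every subgraph of $B$ is $r'$-tame for all $r'\leq r$. Let $L(\tau,\phi,B)$ be the union of $L(\tau,\phi,B,v)$ over all $v\in V(B)$. In this notation we allow $\phi$ to have a larger domain, in which case only its restriction to $R(\tau)\setminus T(\tau)$ is used.

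Our aim is to colour $G$ so that it is $r$-tame for every $r$. With each integer $r\geq2$, associate the numbers
\[
p:=\max\{1,\lfloor\log_\Delta r\rfloor\},\qquad J:=8r^2,\qquad M:=(\Delta r)^9 .
\]
Then $|N^{p-1}[y]|<r$ for each vertex $y$. Since $r\leq\Delta^{2p}$ and $\Delta^p\leq\Delta r$,
\begin{equation}
\label{Sizes}
r\leq M\leq\Delta^{27p},\qquad\text{and}\qquad|N^{2p}[Z]|\leq8r^5\Delta^3\leq M/8\quad\text{whenever }|Z|\leq Jr .
\end{equation}

A \emph{puzzle} $\Pi$ of order $r$ consists of a graph $A$ with vertex set $[r]$, compatible templates $\tau_1,\dots,\tau_k$ in $A$, where $0\leq k\leq4$ and each $|R(\tau_i)|<r$, and a colouring $\phi$ of the vertices of $A$ that are not holes. For a colouring $\psi$ of the holes, let $A_\psi$ be $A$ coloured by $\phi\cup\psi$. Let $\mathbf v=(v_1,\dots,v_k)$ be a tuple of vertices of a coloured graph $B$. Let $\Sol(\Pi,B,\mathbf v)$ be the set of all $\psi$ such that $A_\psi$ is $(r-1)$-tame and, for each $i\in[k]$, some walk in $A_\psi$ has a subwalk that follows $\tau_i$ and matches a walk in $B$ that starts at $v_i$. (Here the whole walk in $A_\psi$ is matched.)

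The templates in a puzzle form an ordered forest with fewer than $2r$ nodes, each labelled by a region. So the number of puzzles of order $r$ is at most $2^{r^2}4^{2r}2^{2r^2}q^r\leq q^{r^2}$.

Next we explain how a puzzle is used to guess colours in $G$. A \emph{test} of order $r$ consists of a puzzle $\Pi$ of order $r$, a vertex $v$ of $G$, and vertices $z,v_1,\dots,v_k$ of the graph $B:=G[N^{2pJ}[v]]$. Fix a test and a colouring $c$ of $G$. A \emph{step} from a non-empty set $Z\subseteq V(G)$ is a pair $(y,\theta)$, where $y\in V(B)$ and $\dist(y,Z)=p$ and $\theta\in\cS(y,p)$. Let $Y:=N^{2p-1}[Z]$, and note that $R(\theta)\subseteq Y\setminus Z$. The set of \emph{voters} for $Z$ is
\[
\bigcup_{\mathbf u}\Sol(\Pi,B-Y,\mathbf u),
\]
where $\mathbf u$ ranges over the $k$-tuples of vertices of $B-Y$ with $u_i\in N^{2p}[Z]\cup\{v_i\}$ for each $i\in[k]$. At the step $(y,\theta)$, each voter $\psi$ casts one vote for every colouring of $T(\theta)$ in $L(\theta,c,A_\psi)$. The two graphs have now exchanged roles: the template is in $G$, and $A_\psi$ supplies the matching walks. Since $A_\psi$ is $(r-1)$-tame and $|R(\theta)|<r$,
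\begin{equation}
\label{Votes}
\text{each voter casts at most }r\,w(\theta)\leq M\Delta^{a|T(\theta)|}\text{ votes.}
\end{equation}
The step is \emph{predictable} if at most $q^{|T(\theta)|/2}$ colourings of $T(\theta)$ receive at least as many votes as $c|_{T(\theta)}$.

\begin{lem}
\label{Colouring}
There is a colouring $c$ of $G$ with the following properties.
\begin{enumerate}[(1)]
\item For every $r\geq2$ and every test of order $r$, there is a set $Z$ with $z\in Z\subseteq N^{2p(J-1)}[z]$ and $|Z|\leq Jr$, such that no step from $Z$ is predictable.
\item Let $u,v$ be distinct vertices, let $\ell:=\lceil\dist(u,v)/\lambda\rceil$, and let $\theta\in\cS(u,\ell)$. If $L(\theta,c,G[N^{\ell-1}[v]])$ contains $c|_{T(\theta)}$, then it has more than $q^{|T(\theta)|/2}$ elements.
\end{enumerate}
\end{lem}

\begin{proof}
We apply Lemma~\ref{Counting} with two types of events.

For the first type, take a test of order $r$ and a sequence $(y_1,\theta_1),\dots,(y_J,\theta_J)$, where $(y_j,\theta_j)$ is a step from $Z_{j-1}$, with $Z_0:=\{z\}$ and $Z_j:=Z_{j-1}\cup T(\theta_j)$. The event is that all $J$ steps are predictable. It depends only on the colours in $U:=N^{3pJ}[v]$. Let $T:=Z_J\setminus Z_0$, which is the disjoint union of the sets $T(\theta_j)$.

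The votes at step $j$ are determined by the colours in $V(B)\setminus N^{2p-1}[Z_{j-1}]$ and in $R(\theta_j)\setminus T(\theta_j)$. Both sets lie in $U\setminus Z_j$. So, given the colours in $U\setminus Z_j$, at most $q^{|T(\theta_j)|/2}$ colourings of $T(\theta_j)$ make step $j$ predictable. Apply this for $j=J,J-1,\dots,1$ in turn. It shows that each colouring of $U\setminus T$ has at most $q^{|T|/2}$ extensions in the event, as required.

Fix $r$ and a vertex $x$. The number of tests of order $r$ with $x\in U$ is at most
\[
q^{r^2}\,\Delta^{3pJ+1}\,\Delta^{5(2pJ+1)}\leq q^{r^2}\Delta^{14pJ}.
\]
We have $|Z_j|\leq1+j(r-1)\leq Jr$. So by \eqref{Sizes}, there are at most $\Delta^{27p}$ choices for each $y_j$, given the earlier steps. By \eqref{Sum}, these events contribute at most
\[
q^{r^2}\big(\Delta^{14p}\Delta^{27p}\Delta^{-41\lambda p}q^{-1/4}\big)^J\leq q^{r^2-J/4}=q^{-r^2}
\]
to the sum in \eqref{Condition}. The total over all $r\geq2$ is less than $\frac14$.

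For the second type, take $u,v,\ell,\theta$ as in (2). The event is that (2) fails for them. Let $U:=N^{\ell-1}[\{u,v\}]$ and $T:=T(\theta)$. Since $\dist(u,v)>2(\ell-1)$, the set $T$ is disjoint from $N^{\ell-1}[v]$. So the set $L$ in (2) is determined by the colours in $U\setminus T$, and each colouring of $U\setminus T$ has at most $q^{|T|/2}$ extensions in the event. For fixed $x$ and $\ell$, at most $2\Delta^{\ell}\Delta^{\lambda\ell+1}\leq\Delta^{3\lambda\ell}$ pairs $(u,v)$ have $x\in U$. By \eqref{Sum}, these events contribute at most $\sum_{\ell\geq1}\Delta^{-38\lambda\ell}q^{-1/4}<\frac14$.

By Lemma~\ref{Counting}, some colouring $c$ avoids every event. So (2) holds. For (1), start with $Z_0=\{z\}$ and take predictable steps for as long as possible. This stops at some $Z_j$ with $j\leq J-1$. Since $Z_i\subseteq N^{2p}[Z_{i-1}]$ for each $i\in[j]$, the set $Z_j$ has the required properties.
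\end{proof}

From now on, $G$ is coloured by $c$. The next three lemmas share the hypothesis that $G$ is $(r-1)$-tame, for some $r\geq2$. The first explains why the true colouring receives votes.

\begin{lem}
\label{Escape}
Assume that $G$ is $(r-1)$-tame. Suppose that a walk in $G$ from a set $Z$ to a vertex $y$ with $\dist(y,Z)=p$ matches a walk in a coloured graph $A$. Then $c|_{T(\theta)}\in L(\theta,c,A)$ for some $\theta\in\cS(y,p)$.
\end{lem}

\begin{proof}
Reverse both walks. By Lemma~\ref{Standard}, the reversed walk in $G$ has a subwalk that follows some $\theta\in\cS(y,p)$. This subwalk matches a walk in $A$, which gives (b). Since $|R(\theta)|<r$, the tameness of $G$ gives (a).
\end{proof}

The second says that a walk in $G$ cannot imitate a small tame graph for long.

\begin{lem}
\label{Confine}
Assume that $G$ is $(r-1)$-tame. Let $A$ be an $(r-1)$-tame coloured graph with $r$ vertices. Then every walk in $G$ that starts at a vertex $v$ and matches a walk in $A$ lies in $N^{2pJ}[v]$.
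\end{lem}

\begin{proof}
Regard $A$ as a puzzle with $k=0$, and consider the test given by this puzzle, $v$ and $z:=v$. Let $Z$ be as in Lemma~\ref{Colouring}(1). There is exactly one voter, namely the empty colouring. Suppose that the walk leaves $N^{2pJ}[v]$. Since $v\in Z\subseteq N^{2p(J-1)}[v]$, the walk has a vertex $y$ with $\dist(y,Z)=p$, and $y\in N^{2pJ}[v]$. By Lemma~\ref{Escape}, there is a step $(y,\theta)$ at which $c|_{T(\theta)}$ receives a vote. By \eqref{Small}, \eqref{Sizes} and \eqref{Votes}, at most $q^{|T(\theta)|/2}$ colourings receive a vote. So this step is predictable, contrary to the choice of $Z$.
\end{proof}

The third is the main lemma. It combines the bounds for separate templates at the cost of a factor that is only polynomial in $r$.

\begin{lem}
\label{Glue}
Assume that $G$ is $(r-1)$-tame. Let $v\in V(G)$ and $B:=G[N^{2pJ}[v]]$. Let $\Pi$ be a puzzle of order $r$ with templates $\tau_1,\dots,\tau_k$. Then for every $\mathbf v\in V(B)^k$,
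\[
|\Sol(\Pi,B,\mathbf v)|\leq M^k\prod_{i=1}^kw(\tau_i).
\]
\end{lem}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Let $k\geq1$. Choose $\mathbf v\in V(B)^k$ to maximise $n:=|\Sol(\Pi,B,\mathbf v)|$, and suppose that $n>M^k\prod_iw(\tau_i)$. Consider the test given by $\Pi$, $v$, $\mathbf v$ and $z:=v_1$. Let $Z$ be as in Lemma~\ref{Colouring}(1), and let $Y:=N^{2p-1}[Z]$. By \eqref{Sizes}, $|Y|\leq|N^{2p}[Z]|\leq M/8$.

For each $\psi\in\Sol(\Pi,B,\mathbf v)$ and $i\in[k]$, fix a walk in $A_\psi$, a subwalk of it that follows $\tau_i$, and a matching walk $W_i$ in $B$ that starts at $v_i$. Let $Q_i$ be the subwalk of $W_i$ that corresponds to the subwalk following $\tau_i$. Say $\psi$ is \emph{near} if some $Q_i$ meets $Y$, and \emph{far} otherwise.

First we count the near colourings. Suppose that $Q_i$ contains $y\in Y$, and let $\psi_i:=\psi|_{T(\tau_i)}$. By compatibility, $\phi$ colours all of $R(\tau_i)\setminus T(\tau_i)$. Since $A_\psi$ is $(r-1)$-tame, $\psi_i\in L(\tau_i,\phi,G,y)$. Since $G$ is $(r-1)$-tame, there are at most $w(\tau_i)$ choices for $\psi_i$, given $i$ and $y$. Form a new puzzle by deleting $\tau_i$ and replacing $\phi$ by $\phi\cup\psi_i$. The rest of $\psi$ solves this puzzle, with respect to $B$ and the tuple $\mathbf v$ with $v_i$ deleted. By induction, the number of near colourings is at most
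\[
k\,|Y|\,M^{k-1}\prod_{i=1}^kw(\tau_i)<\frac n2 .
\]

Now let $\psi$ be far. We claim that $\psi$ is a voter for $Z$. For each $i\in[k]$, take the maximal subwalk of $W_i$ that contains $Q_i$ and avoids $Y$. Its first vertex $u_i$ either equals $v_i$ or has a neighbour in $Y$. So $u_i\in N^{2p}[Z]\cup\{v_i\}$ and $\psi\in\Sol(\Pi,B-Y,\mathbf u)$, which proves the claim. Moreover, $W_1$ starts in $Z$ and leaves $Y$, so it has a vertex $y\in V(B)$ with $\dist(y,Z)=p$. By Lemma~\ref{Escape}, $\psi$ votes for $c|_{T(\theta)}$ at some step $(y,\theta)$ from $Z$.

There are more than $n/2$ far colourings and at most $M/8$ choices for $y$. For each $y$, Lemma~\ref{Standard}(3) gives $\sum_{\theta\in\cS(y,p)}\Delta^{-(a+1)|T(\theta)|}\leq1$. So there is a step $(y,\theta)$ from $Z$, with $t$ holes say, at which $c|_{T(\theta)}$ receives at least $nM^{-1}\Delta^{-(a+1)t}$ votes.

On the other hand, for every tuple $\mathbf u$ of vertices of $B-Y$, the choice of $\mathbf v$ gives
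\[
|\Sol(\Pi,B-Y,\mathbf u)|\leq|\Sol(\Pi,B,\mathbf u)|\leq n .
\]
Hence there are at most $(M/8+1)^kn\leq M^4n$ voters. By \eqref{Votes}, at most $M^5\Delta^{at}n$ votes are cast at this step. So the number of colourings that receive at least as many votes as $c|_{T(\theta)}$ is at most $M^6\Delta^{(2a+1)t}$, which is at most $q^{t/2}$ by \eqref{Small} and \eqref{Sizes}. Thus the step is predictable, contrary to the choice of $Z$.
\end{proof}

\begin{lem}
\label{Tame}
$G$ is $r$-tame for every $r\geq1$.
\end{lem}

\begin{proof}
Let $r\geq2$, and assume by induction that $G$ is $(r-1)$-tame. Consider a set $L(\tau,\phi,G,v)$ with $|R(\tau)|=r$. We may assume that $\tau$ is a template in a graph $A$ with $V(A)=R(\tau)=[r]$. Then $A$, the children $\tau_1,\dots,\tau_k$ of $\tau$, and $\phi$ form a puzzle $\Pi$. Let $B:=G[N^{2pJ}[v]]$.

Let $\psi\in L(\tau,\phi,G,v)$. Then $A_\psi$ is $(r-1)$-tame, and some walk that follows $\tau$ matches a walk in $G$ that contains $v$. Start both walks at a position where the second is at $v$, go backwards to the beginning, and then go forwards to the end. The new walks match. The new walk in $G$ starts at $v$, so it lies in $B$ by Lemma~\ref{Confine}. Hence $\psi\in\Sol(\Pi,B,(v,\dots,v))$. By Lemma~\ref{Glue},
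\[
|L(\tau,\phi,G,v)|\leq M^4\prod_{i=1}^kw(\tau_i)=w(\tau).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Local}]
Consider matching walks in $G$ that start at distinct vertices $u$ and $v$. Let $\ell:=\lceil\dist(u,v)/\lambda\rceil$. Suppose that one of them reaches distance $\ell-1$ from its first vertex. Stop both walks at the first time this happens. By symmetry, we may assume that it happens for the walk from $u$. By Lemma~\ref{Standard}, this walk has a subwalk that follows some $\theta\in\cS(u,\ell)$. The corresponding subwalk of the other walk lies in $B:=G[N^{\ell-1}[v]]$. By Lemma~\ref{Tame}, we have $c|_{T(\theta)}\in L(\theta,c,B)$, and with \eqref{Small},
\[
|L(\theta,c,B)|\leq\Delta^{\ell}\,w(\theta)\leq q^{|T(\theta)|/2}.
\]
This contradicts Lemma~\ref{Colouring}(2). So each walk stays within distance $\ell-2<\frac1\lambda\dist(u,v)-1$ of its first vertex.
\end{proof}

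Bar\'at and Varj\'u \cite{BV} studied repetitions along walks in edge-coloured graphs. Theorem~\ref{Main} gives a bound in that setting too.

\begin{cor}
Every graph with maximum degree $\Delta\geq2$ has an edge colouring with at most $\Delta^{2C}$ colours, such that every walk $v_0,\dots,v_{2t}$ whose first $t$ edges and last $t$ edges have the same sequence of colours is closed.
\end{cor}

\begin{proof}
Take a colouring $c$ from Theorem~\ref{Main}, and colour each edge $xy$ by $\{c(x),c(y)\}$. Consider such a walk. If $c(v_0)=c(v_t)$, then $c(v_i)=c(v_{t+i})$ for $0\leq i\leq t$. So $v_0,\dots,v_{2t-1}$ and $v_1,\dots,v_{2t}$ are boring, and $v_0=v_t=v_{2t}$. Otherwise, induction gives $c(v_{t+i})=c(v_{i-1})$ and $c(v_i)=c(v_{t+i-1})$ for each $i\in[t]$, so the vertices of the walk have only two colours. Distinct vertices at distance at most $2$ have distinct colours. Hence the walk alternates between the ends of one edge, and again $v_0=v_{2t}$.
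\end{proof}

The best exponent in Theorem~\ref{Main} is unknown. In particular, we do not know whether $\sigma(G)=O(\Delta^2)$ for every graph $G$ with maximum degree $\Delta$.

\end{document}
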